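\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\B}{\mathbf{B}}
\newcommand{\OB}{\mathbf{OB}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}

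\begin{document}

\title[Strongly divisible lattices without Kisin modules]{Strongly divisible lattices in the imperfect residue field case, without Kisin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 3$, let $K$ be a finite totally ramified extension of $K_0=W(k)[p^{-1}]$ with $k$ perfect, and let $L=L_0\otimes_{K_0}K$, where $L_0$ is the fraction field of a Cohen ring whose residue field contains $k$ and has a finite $p$-basis. Moon proved that for $0\leq r\leq p-2$, strongly divisible lattices classify $\Zp$-lattices in semistable representations of $\mathrm{Gal}(\overline{L}/L)$ with Hodge--Tate weights in $[0,r]$. We give a direct proof, in which the strongly divisible lattice is found by minimizing the valuation of a determinant and then iterating the divided Frobenius. The proof uses no Kisin modules. It does not assume Liu's theorem for perfect residue fields, and so reproves it.
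\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a prime $p\geq 3$, a perfect field $k$ of characteristic $p$, and a totally ramified extension $K$ of $K_0=W(k)[p^{-1}]$ of finite degree $e$. Let $\cO_{L_0}$ be a Cohen ring of an extension $k'/k$ with $[k':k'^p]=p^d<\infty$. Put $L_0=\cO_{L_0}[p^{-1}]$, $L=L_0\otimes_{K_0}K$ and $G_L=\mathrm{Gal}(\overline{L}/L)$. By work of Colmez--Fontaine \cite{CF}, Brinon \cite{Brinon} and Gao \cite{Gao}, semistable $\mathbf{Q}_p$-representations $V$ of $G_L$ correspond to weakly admissible filtered $(\varphi,N,\nabla)$-modules $D$.

To describe the lattices in $V$, let $E=E(u)\in W(k)[u]$ be the minimal polynomial of a uniformizer $\pi$ of $K$, and let $S$ be the $p$-adic completion of the PD-envelope of $\cO_{L_0}[\![u]\!]$ along $(E)$. Fix $0\leq r\leq p-2$. A \textit{strongly divisible lattice of weight $r$} is a free $S$-lattice in $\sD=S[p^{-1}]\otimes_{L_0}D$ which is stable under $\varphi$, $N$ and $\nabla$, and on whose $\Fil^r$ the Frobenius is divisible by $p^r$ (Definition \ref{defn:sd}). This article gives a new proof of the main theorem of \cite{Moon}.

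\begin{thm}[{\cite[Thm.~1.1]{Moon}}; Theorem \ref{thm:main} below]\label{thm:intro}
Strongly divisible lattices of weight $r$ are anti-equivalent, via $T_{\cris}(\cdot)$, to $G_L$-stable $\Zp$-lattices in semistable representations with Hodge--Tate weights in $[0,r]$.
\end{thm}

For $d=0$ this is Breuil's conjecture \cite[Conj.~2.2.6]{Breuil-survey}. Liu \cite{Liu} proved it starting from the modules of Kisin \cite{Kisin}, whose construction uses Kedlaya's slope filtrations. Moon's proof uses Liu's results, Kisin modules for imperfect residue fields \cite{BT,Gao}, and the equivalence between Kisin modules and Breuil modules. It then controls $\nabla$ by Cartier duality and the logarithm of the Galois action. When $d=0$, Liu later gave another argument for the stability under $N$ \cite{Liu-lattices}, again starting from the Kisin module. The recent relative classification of Diaz-Wahl \cite{DW} takes Theorem \ref{thm:intro} as an input.

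We work inside $\sD$ throughout. The elements of a lattice $\Lambda\subset V$ can be viewed as maps $\sD\to\mathbf{A}_{\cris}[p^{-1}]$. Among the free $S$-lattices on which all these maps are integral, consider those of least covolume. The operation
\[
\Phi\colon \sM\longmapsto S\cdot p^{-r}\varphi(\Fil^r\sM)
\]
preserves this set of lattices. Minimality implies that $\Phi$ removes one power of $p$ from denominators at each step (Lemma \ref{lem:contraction}), so its iterates become stationary. When $\Lambda$ is $G_L$-stable, the stationary value is the required strongly divisible lattice. Galois descent in characteristic $p$ shows that it gives back $\Lambda$, and a Vandermonde argument gives stability under $N$ and $\nabla$ at once. The inputs from $p$-adic Hodge theory are the rational classification, standard properties of period rings, and the tilting of one field. None of the integral theory mentioned in the previous paragraph is needed.

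Iterating the divided Frobenius on lattices is an idea of Laffaille \cite{Laffaille}. The closest earlier work is its adaptation by Breuil, who produced strongly divisible lattices for $d=0$ and $er<p-1$ \cite[Sec.~3]{Breuil-sd}, and built on this to treat crystalline representations with weights in $\{0,1\}$ for $k\subset\overline{\mathbf{F}}_p$ \cite[Sec.~5]{Breuil-pdiv}. Those arguments begin with a weakly admissible module and have no Galois lattice at their disposal. What appears to be new here is the use of $\Lambda$ to select the starting lattice, and the resulting contraction. The plan of deducing the integrality of derivations from that of the Galois action, using the valuation of $t$ modulo $p$, is Liu's \cite[Sec.~5]{Liu}; Moon extended it to $\nabla$. Other borrowed arguments are credited where they occur.

Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:sd} defines $T_{\cris}(\cdot)$, realizes $V$ as a space of maps on $\sD$, and introduces $\Phi$. Section \ref{sec:proof} contains the construction and the proof of Theorem \ref{thm:intro}. We do not revisit the application to crystalline cohomology given in \cite{Moon}.

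\section{Period rings and semistable representations}\label{sec:prelim}

\subsection{Period rings}

Let $T_1,\ldots,T_d\in\cO_{L_0}$ lift a $p$-basis of $k'$. Give $\fS\coloneqq\cO_{L_0}[\![u]\!]$ the Frobenius with $\varphi(T_j)=T_j^p$ and $\varphi(u)=u^p$. It extends to
\[
S=\Big\{\sum_{n\geq0}a_n\frac{u^n}{\lfloor n/e\rfloor!}~\Big|~a_n\in\cO_{L_0},\ a_n\to0\Big\}.
\]
An element of $S$ with zero constant term is nilpotent modulo $p$. Hence $s\in S$ is a unit if and only if $s(0)\in\cO_{L_0}^\times$.

Let $C$ be the completion of $\overline{L}$ and $R=\cO_C^\flat$. Choose systems $\underline{\epsilon},\underline{\pi},\underline{T_j}\in R$ of $p$-power roots of $1,\pi,T_j$, the roots of unity being primitive, and set $\underline{T_0}\coloneqq\underline{\pi}$. Let $A\coloneqq\mathbf{A}_{\cris}$, $\B_{\cris}$ and $\B_{\dR}$ be Fontaine's rings attached to $C$, and let $t=\log[\underline{\epsilon}]$. There is a $\varphi$-equivariant $W(k)$-algebra map $\fS\to W(R)$ with $u\mapsto[\underline{\pi}]$ and $T_j\mapsto[\underline{T_j}]$, whose composite with $\theta\colon W(R)\to\cO_C$ is evaluation at $\pi$. It sends $E$ to a generator of $\ker\theta$, and it extends to a map $\iota\colon S\to A$, which we usually omit from the notation.

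Write $\gamma_n(x)=x^n/n!$. In both $S$ and $A$, $\Fil^i$ is the closed ideal generated by the $\gamma_n(E)$ with $n\geq i$. We use the following standard facts (see \cite{Fontaine}).

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $S$ and $A$ are $p$-torsion free and $p$-adically complete, with $S/\Fil^pS=\fS/(E^p)$ and $A/\Fil^pA=W(R)/(E^p)$. The element $c\coloneqq\varphi(E)/p$ is a unit of $S$. In both rings, $\varphi(\Fil^i)$ is divisible by $p^i$ for $i\leq p-1$.
\item\label{P2} $\Fil^iA=A\cap\Fil^i\B_{\dR}$ and $\mathrm{gr}^iA=\cO_C\cdot\gamma_i(E)$. The elements $\gamma_n(t)\in\Fil^nA$ tend to $0$ $p$-adically.
\item\label{P3} If $x\in\B_{\cris}$ and $\varphi^n(x)\in\Fil^0\B_{\dR}$ for all $n\geq0$, then $\varphi(x)\in A[p^{-1}]$ \cite[Thm.~5.3.7(i)]{Fontaine}.
\end{enumerate}

Modulo $p$, the map $\fS\to W(R)$ embeds $F\coloneqq k'(\!(u)\!)$ in $C^\flat$. Let $v$ be the valuation of $C^\flat$ with $v(u^e)=1$. For a vector or a matrix, $v$ denotes the least valuation of an entry. For $a\in A$, let $\overline{a}$ be its image in
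\[
A/(pA+\Fil^pA)=R/(u^{ep}),
\]
and let $w(a)=\min(v(\tilde a),p)$ for any lift $\tilde a\in R$ of $\overline{a}$. Then
\begin{equation}\label{eq:w}
w(aa')=\min(w(a)+w(a'),p),\qquad w(E)=1,\qquad w(t)=\frac{p}{p-1}.
\end{equation}
The last equality holds because $t$ is a unit multiple of $[\underline{\epsilon}]-1$ modulo $\Fil^pA$. We write $\varphi_r\coloneqq p^{-r}\varphi$, so that $\varphi_r(\Fil^rA)\subset A$.

\begin{lem}\label{lem:phi-r}
Let $a\in\Fil^rA$, and let $z\in R$ be such that $u^{er}z$ lifts $\overline{a}$. Then $\overline{\varphi_r(a)}=\overline{c}^{\,r}z^p$. If $w(a)\geq p-1$, then $\varphi_r(a)\in pA$.
\end{lem}

\begin{proof}
Write $a=E^ra_0+a_1$ with $a_0\in W(R)$ and $a_1\in\Fil^pA$. Since $\varphi_r(a_1)\in p^{p-1-r}A\subset pA$, we have $\varphi_r(a)\equiv c^r\varphi(a_0)\bmod pA$. The images of $a_0$ and $z$ in $R/(u^e)$ agree, which gives the first claim. If $w(a)\geq p-1\geq r+1$, this common image is zero. Then $a_0\in(p,E)W(R)$, and so $\varphi(a_0)\in pA$.
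\end{proof}

For $\sigma\in G_L$, define $b(\sigma)=(b_0(\sigma),\ldots,b_d(\sigma))\in\Zp^{d+1}$ by $\sigma(\underline{T_j})=\underline{\epsilon}^{\,b_j(\sigma)}\underline{T_j}$. Let $G_\infty$ be the subgroup on which $b=0$. It fixes $\iota(S)$ pointwise. Let $F^{\mathrm{sep}}$ be the separable closure of $F$ in $C^\flat$.

\begin{lem}\label{lem:galois}
The map $b\colon G_L\to\Zp^{d+1}$ is surjective, and $(F^{\mathrm{sep}})^{G_\infty}=F$.
\end{lem}

\begin{proof}
Let $L_{(n)}$ be generated over $L$ by the chosen $p^n$-th roots of $\pi,T_1,\ldots,T_d$. It has ramification index $p^n$ and residue degree $p^{nd}$ over $L$. So all $p^{n(d+1)}$ tuples of such roots are conjugate, and $b$ is surjective by compactness.

The ring of integers of $\bigcup_nL_{(n)}$ reduces modulo $p$ to $k'^{\,1/p^\infty}[u^{1/p^\infty}]/(u^e)$. Hence the completion of this field is perfectoid, and its tilt is the completed perfection of $F$. Tilting preserves absolute Galois groups \cite[Thm.~3.7]{Scholze}, so the action on $C^\flat$ identifies $G_\infty$ with $\mathrm{Gal}(F^{\mathrm{sep}}/F)$.
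\end{proof}

\subsection{Semistable representations}

We recall the period rings with connection from \cite[Prop.~2.9, 2.39, 2.47]{Brinon} and \cite[Sec.~2.2]{Gao}. With $Y_j=\log(T_j/[\underline{T_j}])$ for $1\leq j\leq d$, one has
\[
\OB_{\dR}^+=\B_{\dR}^+[\![Y_1,\ldots,Y_d]\!],\qquad \OB_{\dR}=\OB_{\dR}^+[t^{-1}].
\]
The filtration is $\Fil^i=t^i\,\OB_{\dR}^+[Y_1/t,\ldots,Y_d/t]$, and $\nabla=\sum_j\partial/\partial Y_j\otimes d\log T_j$. The subring $\OB_{\cris}$ is obtained by inverting $t$ in the $p$-adically completed PD-polynomial ring over $A$ in the $T_j-[\underline{T_j}]$. Setting all $Y_j=0$ gives a filtered ring map
\[
\pr\colon\OB_{\dR}\to\B_{\dR}.
\]
It restricts to a $\varphi$-equivariant map $\OB_{\cris}\to\B_{\cris}$, and on $L$ it is the $K$-linear extension of $\iota|_{L_0}$. Finally, $\OB_{\st}=\OB_{\cris}[\fu]$ is a polynomial ring in $\fu=\log([\underline{\pi}]/\pi)\in\B_{\dR}^+$, with $\varphi(\fu)=p\fu$ and $N=d/d\fu$.

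A \textit{filtered $(\varphi,N,\nabla)$-module} is a finite dimensional $L_0$-vector space $D$ with:
\begin{itemize}
\item a semilinear map $\varphi$ whose image spans $D$;
\item a linear, necessarily nilpotent, map $N$ with $N\varphi=p\varphi N$;
\item an integrable quasi-nilpotent connection $\nabla=\sum_{j=1}^d\partial_j\otimes d\log T_j$ for which $\varphi$ and $N$ are horizontal;
\item a finite decreasing filtration on $D_L=D\otimes_{L_0}L$ with $\partial_j\Fil^i\subset\Fil^{i-1}$ for $1\leq j\leq d$.
\end{itemize}
Quasi-nilpotence includes the existence of a $\nabla$-stable $\cO_{L_0}$-lattice $M\subset D$. Replacing $M$ by $\sum_nN^nM$, we may take it to be $N$-stable too.

Let $\mathrm{MF}^{w,r}$ be the category of weakly admissible such $D$ with $\Fil^0D_L=D_L$ and $\Fil^{r+1}D_L=0$. Apart from the next theorem, we use weak admissibility only through the equality of $t_N(D)=v_p(\det\varphi)$ and $t_H(D)=\sum_ii\dim_L\mathrm{gr}^iD_L$.

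\begin{thm}[{\cite[Thm.~2.4.9]{Gao}}, after \cite{CF,Brinon}]\label{thm:rational}
The functor
\[
V_{\st}(D)\coloneqq\Hom_{L_0,\Fil,\varphi,N,\nabla}(D,\OB_{\st})
\]
is a dimension-preserving anti-equivalence from $\mathrm{MF}^{w,r}$ to semistable representations of $G_L$ with Hodge--Tate weights in $[0,r]$. The matrix of the evaluation pairing $V_{\st}(D)\times D\to\OB_{\st}$, in any bases, is invertible over $\OB_{\st}$.
\end{thm}

\begin{rem}
The references normalize $\fu$ and $N(\fu)$ in various ways. A change of normalization rescales $N$ and moves the filtration by $\exp(\lambda N)$ for some $\lambda\in K$. These are autoequivalences of $\mathrm{MF}^{w,r}$, so the theorem is unaffected. Our sign is the one that matches $N(u)=-u$ on $S$.
\end{rem}

\section{Strongly divisible lattices and periods}\label{sec:sd}

Fix $D\in\mathrm{MF}^{w,r}$ of dimension $m$, with an $L_0$-basis $\eta=(\eta_1,\ldots,\eta_m)$. Put $V=V_{\st}(D)$ and $\sD=\sD(D)\coloneqq S[p^{-1}]\otimes_{L_0}D$. A \textit{lattice} in $\sD$ is the $S$-span of an $S[p^{-1}]$-basis. A subset of $\sD$ is \textit{bounded} if it lies in a lattice.

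\subsection{Strongly divisible lattices}

On $S$, let $N=-u\,\partial/\partial u$ and $\partial_j=T_j\,\partial/\partial T_j$ for $1\leq j\leq d$. Give $\sD$ the tensor product Frobenius, extend $N$ and the $\partial_j$ to $\sD$ by the Leibniz rule, and set $\partial_0\coloneqq-N$. The operators $\partial_0,\ldots,\partial_d$ commute. They preserve the lattices $p^{-n}S\otimes_{\cO_{L_0}}M$, so the iterated derivatives of a bounded set form a bounded set.

Let $q_\pi\colon\sD\to D_L$ be evaluation at $u=\pi$. The filtration of \cite[Sec.~4.1]{Moon}, with its recursion written out, is
\[
\Fil^i\sD=\{x\in\sD~|~q_\pi(N^nx)\in\Fil^{i-n}D_L\text{ for all }n\geq0\}.
\]
For $0\leq j\leq d$ we have
\begin{equation}\label{eq:partial}
\partial_j\varphi=p\varphi\partial_j,\qquad \partial_j(\Fil^i\sD)\subset\Fil^{i-1}\sD.
\end{equation}
The first relation holds on both $S$ and $D$. The second is clear for $j=0$, and for $j\geq1$ it holds because $\partial_j$ commutes with $N$ and $q_\pi$.

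\begin{defn}[cf.~{\cite[Sec.~4.1]{Moon}}]\label{defn:sd}
For an $S$-submodule $\sN\subset\sD$, put $\Fil^r\sN=\sN\cap\Fil^r\sD$. A lattice $\sM\subset\sD$ is \textit{strongly divisible of weight $r$} if it is stable under $\varphi,\partial_0,\ldots,\partial_d$ and $\varphi_r(\Fil^r\sM)\subset\sM$. As $D$ varies in $\mathrm{MF}^{w,r}$, these lattices form a category $\mathrm{Mod}_S^r$, whose morphisms are the $S$-linear maps respecting $\varphi$, $N$, $\nabla$ and $\Fil^r$.
\end{defn}

In multi-index notation, $G_L$ acts semilinearly on $A\otimes_S\sD$ by
\begin{equation}\label{eq:action}
\sigma(a\otimes x)=\sum_{I\in\mathbf{N}^{d+1}}\sigma(a)\,\gamma_I(b(\sigma)t)\otimes\partial^Ix.
\end{equation}
The sum converges by \ref{P2}, since the $\partial^Ix$ are bounded. It is well defined by Taylor's formula in $S$, and it is an action because $b(\sigma\tau)t=b(\sigma)t+\sigma(b(\tau)t)$. We extend any $S$-linear $f\colon\sD\to A[p^{-1}]$ to an $A$-linear map on $A\otimes_S\sD$, and put $\sigma f=\sigma\circ f\circ\sigma^{-1}$. In particular $(\sigma f)(x)=\sigma(f(x))$ for $\sigma\in G_\infty$ and $x\in\sD$.

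For a $\varphi$-stable lattice $\sM$, let
\[
T_{\cris}(\sM)\coloneqq\Hom_{S,\Fil^r,\varphi}(\sM,A).
\]
On $\mathrm{Mod}_S^r$, with the action just described, this is the functor of Theorem \ref{thm:intro}. Requiring compatibility with every $\Fil^i$ would give the same module, by Propositions \ref{prop:periods} and \ref{prop:fixed} below.

\subsection{Periods}

We first diagonalize the filtration. Expansion at $u=\pi$ maps $S[p^{-1}]$ to
\[
\widehat{S}\coloneqq\varprojlim_n\fS[p^{-1}]/(E^n)=L[\![\ell]\!],\qquad \ell=\log(u/\pi),
\]
on which $N=-d/d\ell$. The map $\iota$ extends to $\widehat{S}\to\B_{\dR}^+$; this extension agrees with $\pr$ on $L$ and sends $\ell$ to $\fu$. Choose a basis $x_1,\ldots,x_m$ of $D_L$ adapted to the filtration, with jumps $r_1,\ldots,r_m\in[0,r]$. The elements $\tilde{x}_l=\exp(\ell N_D)x_l$ form a basis of $\widehat{S}\otimes_LD_L$ killed by $N$. If $x\in\sD$ has image $\sum_ls_l\tilde{x}_l$, then $q_\pi(N^nx)=\sum_l(N^ns_l)|_{\ell=0}\,x_l$. Therefore
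\begin{equation}\label{eq:fil}
x\in\Fil^i\sD\iff\mathrm{ord}_\ell(s_l)\geq i-r_l\text{ for all }l.
\end{equation}
In particular $\Fil^nS\cdot\Fil^i\sD\subset\Fil^{n+i}\sD$, and $\sD/\Fil^r\sD$ has length $rm-t_H(D)$ over $\fS[p^{-1}]$.

The next proposition is the easy direction of the rational comparison in \cite[Sec.~5.2]{Liu} and \cite[Sec.~4.1]{Moon}, and is proved by the usual Taylor expansion. We will not need to construct an inverse map.

\begin{prop}\label{prop:periods}
There is a $\mathbf{Q}_p$-linear $G_L$-equivariant injection
\[
V\to\Hom_{S,\varphi}(\sD,A[p^{-1}]),\qquad h\mapsto f_h,
\]
natural in $D$, such that $f_h(\Fil^i\sD)\subset\Fil^i\B_{\dR}$ for all $i$. For any basis $h_1,\ldots,h_m$ of $V$, we have $\det(f_{h_i}(\eta_l))\neq0$.
\end{prop}

\begin{proof}
For $h\in V$ and $x\in D$, let $h^\circ(x)\in\OB_{\cris}$ be the constant term of $h(x)$ as a polynomial in $\fu$, and put $f_h(x)=\pr(h^\circ(x))\in\B_{\cris}$. Thus $f_h$ is $h$ followed by a $\varphi$-equivariant ring map $\OB_{\st}\to\B_{\cris}$. The claim on the determinant, and hence injectivity, follow from Theorem \ref{thm:rational}. Extend $f_h$ linearly to $\sD$ and to $\widehat{S}\otimes_{L_0}D$. Naturality is clear.

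Since $h$ commutes with $N$ and $\nabla$, Taylor's formula gives, for $x\in D$,
\begin{equation}\label{eq:taylor}
h(x)=\sum_{n\geq0}\gamma_n(\fu)\,h^\circ(N^nx),\qquad
h^\circ(x)=\sum_{J\in\mathbf{N}^d}\gamma_J(Y)\,f_h(\partial_1^{J_1}\cdots\partial_d^{J_d}x).
\end{equation}
By the first formula and $L$-linearity, $f_h(\tilde{x}_l)=\pr(h(x_l))\in\Fil^{r_l}\B_{\dR}$. So $f_h$ respects all $\Fil^i$ by \eqref{eq:fil}. In particular, $\varphi^n(f_h(x))=f_h(\varphi^nx)\in\Fil^0\B_{\dR}$ for all $x\in D$ and $n\geq0$. As $\varphi(D)$ spans $D$, \ref{P3} shows that $f_h(\sD)\subset A[p^{-1}]$.

Finally, apply $\sigma\in G_L$ to \eqref{eq:taylor}, using $\sigma(\fu)=\fu+b_0(\sigma)t$ and $\sigma(Y_j)=Y_j-b_j(\sigma)t$. For $x\in D$ we obtain
\[
f_{\sigma h}(x)=\sum_{I\in\mathbf{N}^{d+1}}\gamma_I(-b(\sigma)t)\,\sigma(f_h(\partial^Ix))
\]
in $\B_{\dR}^+$. This $t$-adic sum equals the $p$-adic one, because the $\partial^Ix$ are bounded and each $\Fil^nA$ is closed. Since $-b(\sigma)t=\sigma(b(\sigma^{-1})t)$, it is $(\sigma f_h)(x)$ by \eqref{eq:action}.
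\end{proof}

From now on, we identify $V$ with its image.

\subsection{Divided Frobenius on lattices}

For an $S$-submodule $\sN\subset\sD$, let $\Phi(\sN)$ be the $S$-span of $\varphi_r(\Fil^r\sN)$. The operation $\Phi$ preserves inclusions and commutes with multiplication by $p$.

If a lattice $\sM$ has basis $\eta H$ with $H\in\GL_m(S[p^{-1}])$, define its \textit{covolume} by
\[
\delta(\sM)\coloneqq v_p(\det H(0))\in\mathbf{Z}.
\]
By the description of $S^\times$, this is independent of the basis of $\sM$, and an inclusion between lattices of the same covolume is an equality.

The next lemma combines the adapted bases of \cite[Prop.~4.1.2]{Liu} with the determinant count of \cite[Prop.~2.1.3]{Breuil-sd}. We need it for arbitrary lattices.

\begin{lem}\label{lem:Phi}
Let $\sM$ be a lattice with basis $\beta=(\beta_1,\ldots,\beta_m)$. There is an $m\times m$ matrix $P$ over $\fS$ such that, with $\alpha=\beta P$:
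\begin{enumerate}
\item $\Fil^r\sM=\alpha\,\fS^m+\Fil^pS\cdot\sM$.
\item $\Phi(\sM)$ is a lattice with basis $\varphi_r(\alpha)$. Moreover, $\varphi(\sM)\subset\Phi(\sM)$ and $\varphi_r(\Fil^pS\cdot\sM)\subset p\,\Phi(\sM)$.
\item $\delta(\Phi(\sM))=\delta(\sM)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $S=\fS+\Fil^pS$, the map $\beta\colon\fS^m\to\sM/\Fil^r\sM$ is surjective. Its target is $p$-torsion free, so it has projective dimension at most $1$ over the two-dimensional regular local ring $\fS$. The kernel is therefore free, and it contains $E^r\fS^m$. Write it as $P\fS^m$, so that $PQ=E^r\cdot\mathrm{Id}$ for a matrix $Q$ over $\fS$. This gives (1).

Let $\sM'$ be the $S$-span of $\varphi_r(\alpha)$. Applying $\varphi_r$ to $\alpha Q=E^r\beta$ gives
\[
\varphi_r(\alpha)\varphi(Q)=c^r\varphi(\beta).
\]
As $\varphi(\beta)$ is a basis of $\sD$, so is $\varphi_r(\alpha)$, and $\varphi(\sM)\subset\sM'$. Hence $\varphi_r(\Fil^pS\cdot\sM)\subset p^{p-1-r}\sM'\subset p\sM'$. By (1), $\Phi(\sM)=\sM'$, which proves (2).

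The element $\det P$ divides a power of the prime $E$, and $(\mathrm{coker}\,P)[p^{-1}]=\sD/\Fil^r\sD$. So $\det P$ is a unit times $E^{rm-t_H(D)}$. Writing $\beta=\eta H$, we have $\varphi_r(\alpha)=p^{-r}\varphi(\eta)\varphi(H)\varphi(P)$. Since $v_p(E(0))=1$,
\[
\delta(\Phi(\sM))=-rm+t_N(D)+\delta(\sM)+(rm-t_H(D))=\delta(\sM).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:sd}
A lattice $\sM$ is strongly divisible if and only if $\Phi(\sM)=\sM$ and $\sM$ is stable under $\partial_0,\ldots,\partial_d$.
\end{cor}

\begin{proof}
By (3), $\Phi(\sM)\subset\sM$ forces equality. By (2), equality implies that $\sM$ is $\varphi$-stable.
\end{proof}

\section{Lattices in semistable representations}\label{sec:proof}

\subsection{Saturated lattices}

Let $\Lambda\subset V$ be any $\Zp$-lattice, not necessarily Galois stable. Put
\[
\sD_\Lambda\coloneqq\{x\in\sD~|~f(x)\in A\text{ for all }f\in\Lambda\}.
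\]
This is an $S$-submodule, in general unbounded, with $\sD_\Lambda[p^{-1}]=\sD$. Each $f\in\Lambda$ maps $\Fil^r\sD_\Lambda$ into $\Fil^rA$ by \ref{P2}, so $\Phi(\sD_\Lambda)\subset\sD_\Lambda$. For $x\in\Fil^r\sD_\Lambda$, Lemma \ref{lem:phi-r} gives
\begin{equation}\label{eq:key}
w(f(x))\geq p-1\text{ for all }f\in\Lambda\quad\Longrightarrow\quad\varphi_r(x)\in p\sD_\Lambda.
\end{equation}

Call a vector in a finite free module over a local ring \textit{primitive} if one of its coordinates is a unit, that is, if it belongs to a basis.

\begin{defn}
A lattice $\sM$ is \textit{$\Lambda$-saturated} if $\sM\subset\sD_\Lambda$ and no primitive vector of $\sM$ lies in $p\sD_\Lambda$.
\end{defn}

\begin{lem}\label{lem:contraction}
Let $\sM$ be a lattice such that $\Phi^n(\sM)$ is $\Lambda$-saturated for all $n\geq0$. If $\sN\subset\sD_\Lambda$ is an $S$-submodule and $p^a\sN\subset\sM$ with $a\geq0$, then $\Phi^a(\sN)\subset\Phi^a(\sM)$.
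\end{lem}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:contraction}
\Phi(\sM\cap p\sD_\Lambda)\subset p\,\Phi(\sM).
\end{equation}
Indeed, if $a\geq1$, then $p^a\sN\subset\sM\cap p\sD_\Lambda$, so \eqref{eq:contraction} gives $p^{a-1}\Phi(\sN)\subset\Phi(\sM)$, and we conclude by induction on $a$.

Let $x\in\Fil^r\sM\cap p\sD_\Lambda$. By Lemma \ref{lem:Phi}, $x\equiv\alpha y\bmod\Fil^pS\cdot\sM$ for some $y\in\fS^m$, and
\[
\varphi_r(x)\equiv\varphi_r(\alpha)\varphi(y)\mod p\,\Phi(\sM).
\]
If $y\in(p,u^e)\fS^m$, then $\varphi(y)\in pS^m$ and we are done. Otherwise $y\equiv u^ny'\bmod p$, with $n<e$ and $y'\in\fS^m$ primitive. For every $f\in\Lambda$ we then have $u^n\,\overline{f(\alpha y')}=\overline{f(x)}=0$, so
\[
w(f(\alpha y'))\geq p-n/e>p-1.
\]
By \eqref{eq:key}, the primitive vector $\varphi_r(\alpha)\varphi(y')$ of $\Phi(\sM)$ lies in $p\sD_\Lambda$. This contradicts the saturation of $\Phi(\sM)$.
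\end{proof}

\begin{prop}\label{prop:existence}
There is a unique $\Lambda$-saturated lattice $\sM_\Lambda$ with $\Phi(\sM_\Lambda)=\sM_\Lambda$. It contains every bounded $S$-submodule $\sN\subset\sD_\Lambda$ such that $\sN\subset\Phi(\sN)$.
\end{prop}

\begin{proof}
The set of lattices contained in $\sD_\Lambda$ is nonempty. We claim that $\delta$ is bounded below on it. Let $f_1,\ldots,f_m$ be a basis of $\Lambda$. By Proposition \ref{prop:periods}, $\Delta=\det(f_i(\eta_l))$ is a nonzero element of $\B_{\dR}^+$, say of $t$-adic order $n$. If $\eta H$ is a basis of a lattice in $\sD_\Lambda$ and $g=\det H$, then $g\Delta\in A\cap\Fil^n\B_{\dR}$. By \ref{P2}, $g(\pi)$ multiplies the nonzero class of $\Delta$ in $\mathrm{gr}^n\B_{\dR}$ into $\cO_C\cdot\gamma_n(E)$. This bounds $v_p(g(\pi))$ from below, independently of $H$. Both $g$ and $g^{-1}$ lie in $S[p^{-1}]$, so they converge on the closed disc $|u|\leq|\pi|$. An invertible function on a closed disc has constant absolute value. Hence $v_p(g(0))=v_p(g(\pi))$, and the claim follows.

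Choose a lattice $\sM\subset\sD_\Lambda$ of least covolume. It is $\Lambda$-saturated, because dividing one basis vector by $p$ lowers $\delta$ by $1$. By Lemma \ref{lem:Phi}, every $\Phi^n(\sM)$ is again a lattice in $\sD_\Lambda$ of least covolume, hence is $\Lambda$-saturated. Choose $a\geq0$ with $p^a\Phi(\sM)\subset\sM$. Lemma \ref{lem:contraction} gives $\Phi^{a+1}(\sM)\subset\Phi^a(\sM)$, and this is an equality since the covolumes agree. So we may take $\sM_\Lambda=\Phi^a(\sM)$.

Now let $\sM'$ be any $\Lambda$-saturated lattice fixed by $\Phi$, and let $\sN$ be as in the statement. For $a$ large, Lemma \ref{lem:contraction} gives $\sN\subset\Phi^a(\sN)\subset\sM'$. This proves the last assertion, and also uniqueness.
\end{proof}

\subsection{Full faithfulness of $T_{\cris}(\cdot)$}

We next compute $T_{\cris}(\sM)$ modulo $p$. Lifting solutions of Frobenius equations from $R/(u^{ep})$ to $R$ is a standard device (cf.~\cite{Breuil-norms}), as is the linear algebra that follows it.

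\begin{prop}\label{prop:fixed}
Let $\sM$ be a lattice with $\Phi(\sM)=\sM$, and let $T=T_{\cris}(\sM)$.
\begin{enumerate}
\item $T=\{f\in V~|~f(\sM)\subset A\}$. This is a $\Zp$-lattice in $V$, and $\sM=\sM_T$.
\item If $\sM=\sM_\Lambda$ for a $G_\infty$-stable lattice $\Lambda\subset V$, then $T=\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\alpha=\beta P$ as in Lemma \ref{lem:Phi}. Since $\varphi_r(\alpha)$ is a basis of $\sM$, we have
\begin{equation}\label{eq:alpha}
\alpha=c^{-r}\varphi_r(\alpha)\,UP
\end{equation}
for some $U\in\GL_m(S)$. Lift the image of $UP$ over $S/(pS+\Fil^pS)=k'[u]/(u^{ep})$ to a matrix over $k'[\![u]\!]$, and write this lift as $u^{er}B$. Thus $B$ has entries in $F$, and $v(B)\geq-r$. On row vectors over $C^\flat$, consider the additive map $\Psi(z)=\varphi(z)B$. It satisfies
\begin{equation}\label{eq:Psi}
v(\Psi(z))\geq p\,v(z)-r\geq v(z)+1\qquad\text{whenever }v(z)\geq1.
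\end{equation}

Given $f\in T$, choose a row $z$ over $R$ such that $u^{er}z$ lifts $\overline{f(\alpha)}$. By Lemma \ref{lem:phi-r},
\begin{equation}\label{eq:basis-periods}
\overline{f(\varphi_r(\alpha))}=\overline{c}^{\,r}\varphi(z).
\end{equation}
Applying $f$ to \eqref{eq:alpha} now gives $v(\Psi(z)-z)\geq p-r$. By \eqref{eq:Psi}, the limit $z_f=\lim_n\Psi^n(z)$ exists, and it is the only choice of $z$ that is fixed by $\Psi$. By this uniqueness, $f\mapsto z_f$ is additive and $G_\infty$-equivariant. If $z_f=0$, then $f$ maps the basis $\varphi_r(\alpha)$ into $pA$ by Lemma \ref{lem:phi-r}, so $f\in pT$ by \ref{P2}. Hence $T/pT$ embeds in the group of $\Psi$-fixed rows.

These rows have entries in $F^{\mathrm{sep}}$, since the system $z-\varphi(z)B=0$ has identity Jacobian matrix. Moreover, fixed rows $z_i$ that are independent over $\mathbf{F}_p$ are independent over $C^\flat$. Indeed, take a shortest relation $\sum\lambda_iz_i=0$, with one coefficient equal to $1$. Applying $\Psi-1$ gives the shorter relation $\sum(\lambda_i^p-\lambda_i)z_i=0$, so all $\lambda_i$ lie in $\mathbf{F}_p$.

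(1) It follows that $\dim_{\mathbf{F}_p}T/pT\leq m$. As $T$ is torsion free and $p$-adically separated, it is free of rank at most $m$. By Proposition \ref{prop:periods}, $T$ contains $\{f\in V~|~f(\sM)\subset A\}$, which spans $V$. So $T[p^{-1}]=V$, and $T$ equals this set.

Let $f_1,\ldots,f_m$ be a basis of $T$, and let $Z\in\GL_m(C^\flat)$ have rows $z_{f_i}$. From $Z=\varphi(Z)B$ we get $\varphi(Z^{-1})=BZ^{-1}$, and so $(p-1)\,v(Z^{-1})\geq-r$. Therefore $v(\varphi(Z)^{-1})>-p$, and $v(\varphi(Z)y)<p$ for every primitive $y\in R^m$. By \eqref{eq:basis-periods}, every primitive $x\in\sM$ thus has $\overline{f_i(x)}\neq0$ for some $i$. So $\sM$ is $T$-saturated, and $\sM=\sM_T$.

(2) We have $\Lambda\subset T$. Suppose $\Lambda\neq T$. By Nakayama's lemma, the $z_f$ with $f\in\Lambda$ then span a space of dimension less than $m$. So
\[
\{y\in(F^{\mathrm{sep}})^m~|~z_f\,y=0\text{ for all }f\in\Lambda\}
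\]
is a nonzero $G_\infty$-stable subspace. Its reduced echelon basis is fixed by $G_\infty$, hence lies in $F^m$ by Lemma \ref{lem:galois}. After scaling, we find a primitive $y\in\fS^m$ whose reduction modulo $p$ lies in this subspace. Then $\overline{f(\alpha y)}=0$ for all $f\in\Lambda$. By \eqref{eq:key}, the primitive vector $\varphi_r(\alpha)\varphi(y)$ of $\sM$ lies in $p\sD_\Lambda$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ff}
For strongly divisible $\sM\subset\sD(D)$, the module $T_{\cris}(\sM)$ is a $G_L$-stable lattice in $V_{\st}(D)$. The resulting functor on $\mathrm{Mod}_S^r$ is fully faithful.
\end{prop}

\begin{proof}
The action \eqref{eq:action} preserves $A\otimes_S\sM$. So the first statement follows from Corollary \ref{cor:sd} and Propositions \ref{prop:periods} and \ref{prop:fixed}(1).

For $i=1,2$, let $\sM_i\subset\sD(D_i)$ be strongly divisible, and put $\Lambda_i=T_{\cris}(\sM_i)$, so that $\sM_i=\sM_{\Lambda_i}$. Let $\psi\colon\sD(D_2)\to\sD(D_1)$ be an $S$-linear map respecting $\varphi$ and $\Fil^r$. The module $\psi(\sM_2)$ is bounded, and $\psi(\sM_2)=\psi(\Phi(\sM_2))\subset\Phi(\psi(\sM_2))$. Proposition \ref{prop:existence} therefore gives
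\begin{equation}\label{eq:maps}
f\circ\psi\in\Lambda_2\text{ for all }f\in\Lambda_1\quad\Longrightarrow\quad\psi(\sM_2)\subset\sM_1.
\end{equation}

By Theorem \ref{thm:rational}, a $G_L$-equivariant map $\Lambda_1\to\Lambda_2$ is induced by a morphism $D_2\to D_1$. The $S$-linear extension $\psi$ of this morphism respects all structures, and it maps $\sM_2$ into $\sM_1$ by \eqref{eq:maps}. So the functor is full. If a morphism $\psi\colon\sM_2\to\sM_1$ has $T_{\cris}(\psi)=0$, then \eqref{eq:maps} applies to $p^{-n}\psi$ for every $n$, and so $\psi=0$.
\end{proof}

\subsection{Essential surjectivity of $T_{\cris}(\cdot)$}

\begin{prop}\label{prop:connection}
If $\Lambda\subset V$ is a $G_L$-stable lattice, then $\sM_\Lambda$ is stable under $\partial_0,\ldots,\partial_d$.
\end{prop}

\begin{proof}
Fix $j$, and write $\partial=\partial_j$ and $\sM=\sM_\Lambda$. Let $\sN$ be the $S$-span of the elements $\partial^n\varphi_r(x)$, for $x\in\Fil^r\sM$ and $n\geq0$. It is bounded and $\partial$-stable, and it contains $\Phi(\sM)=\sM$. We must show that $\sN\subset\sM$.

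For $x\in\Fil^r\sM$, \eqref{eq:partial} gives
\begin{equation}\label{eq:commute}
E^n\partial^nx\in\Fil^r\sN,\qquad\varphi_r(E^n\partial^nx)=c^n\,\partial^n\varphi_r(x).
\end{equation}
Hence $\sN\subset\Phi(\sN)$. By Proposition \ref{prop:existence}, it remains to prove $\sN\subset\sD_\Lambda$. Let $a\geq0$ be minimal with $p^a\sN\subset\sD_\Lambda$, and suppose that $a\geq1$.

Let $x\in\Fil^r\sM$ and $f\in\Lambda$, and put $\omega_n=f(p^a\partial^nx)\in A$. For each $s=0,\ldots,p-1$, Lemma \ref{lem:galois} provides $\sigma\in G_L$ with $b_j(\sigma)=s$ and $b_i(\sigma)=0$ for $i\neq j$. Since $\sigma^{-1}f\in\Lambda$, formula \eqref{eq:action} gives
\[
\sum_{n\geq0}s^n\gamma_n(t)\,\omega_n=p^a\,\sigma\big((\sigma^{-1}f)(x)\big)\in pA.
\]
The terms with $n\geq p$ sum to an element of $\Fil^pA$, and the Vandermonde matrix $(s^n)_{0\leq s,n\leq p-1}$ is invertible modulo $p$. Thus $\overline{t^n\omega_n}=0$ for $0\leq n\leq p-1$. For these $n$, \eqref{eq:w} yields
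\[
w(E^n\omega_n)\geq n+p-\frac{np}{p-1}=p-\frac{n}{p-1}\geq p-1.
\]
For $n\geq p$ we have $w(E^n\omega_n)=p$. As $f\in\Lambda$ was arbitrary, \eqref{eq:key} applies to $p^aE^n\partial^nx$ for every $n$. By \eqref{eq:commute}, $p^a\partial^n\varphi_r(x)\in p\sD_\Lambda$. Hence $p^{a-1}\sN\subset\sD_\Lambda$, contrary to the choice of $a$.
\end{proof}

\begin{thm}\label{thm:main}
For $0\leq r\leq p-2$, $T_{\cris}(\cdot)$ is an anti-equivalence between $\mathrm{Mod}_S^r$ and the category of $G_L$-stable $\Zp$-lattices in semistable representations with Hodge--Tate weights in $[0,r]$. A quasi-inverse is $\Lambda\mapsto\sM_\Lambda$. Lattices in crystalline representations correspond to the objects with $N_D=0$.
\end{thm}

\begin{proof}
The functor is well defined and fully faithful by Proposition \ref{prop:ff}. Let $\Lambda$ be a $G_L$-stable lattice in $V=V_{\st}(D)$. By Proposition \ref{prop:connection} and Corollary \ref{cor:sd}, $\sM_\Lambda$ is strongly divisible. By Proposition \ref{prop:fixed}(2), $T_{\cris}(\sM_\Lambda)=\Lambda$ inside $V$, hence as representations of $G_L$. Finally, $V$ is crystalline if and only if $N_D=0$.
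\end{proof}

\begin{thebibliography}{99}

\bibitem{Breuil-sd}
C.~Breuil, \emph{Repr\'esentations semi-stables et modules fortement divisibles}, Invent. Math. \textbf{136} (1999), 89--122.

\bibitem{Breuil-norms}
C.~Breuil, \emph{Une application du corps des normes}, Compositio Math. \textbf{117} (1999), 189--203.

\bibitem{Breuil-pdiv}
C.~Breuil, \emph{Groupes $p$-divisibles, groupes finis et modules filtr\'es}, Ann. of Math. (2) \textbf{152} (2000), 489--549.

\bibitem{Breuil-survey}
C.~Breuil, \emph{Integral $p$-adic Hodge theory}, Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 51--80.

\bibitem{Brinon}
O.~Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier \textbf{56} (2006), 919--999.

\bibitem{BT}
O.~Brinon and F.~Trihan, \emph{Repr\'esentations cristallines et $F$-cristaux: le cas d'un corps r\'esiduel imparfait}, Rend. Semin. Mat. Univ. Padova \textbf{119} (2008), 141--171.

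\bibitem{CF}
P.~Colmez and J.-M.~Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000), 1--43.

\bibitem{DW}
N.~Diaz-Wahl, \emph{Semistable $\mathbf{Z}_p$-local systems and relative Breuil modules}, arXiv:2612.49543.

\bibitem{Fontaine}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem{Gao}
H.~Gao, \emph{Integral $p$-adic Hodge theory in the imperfect residue field case}, arXiv:2007.06879.

\bibitem{Kisin}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic Geometry and Number Theory, Progr. Math. \textbf{253} (2006), 459--496.

\bibitem{Laffaille}
G.~Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France \textbf{108} (1980), 187--206.

\bibitem{Liu}
T.~Liu, \emph{On lattices in semi-stable representations: a proof of a conjecture of Breuil}, Compos. Math. \textbf{144} (2008), 61--88.

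\bibitem{Liu-lattices}
T.~Liu, \emph{Lattices in filtered $(\varphi,N)$-modules}, J. Inst. Math. Jussieu \textbf{11} (2012), 659--693.

\bibitem{Moon}
Y.~S.~Moon, \emph{Strongly divisible lattices and crystalline cohomology in the imperfect residue field case}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{Scholze}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\end{thebibliography}

\end{document}
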